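# One commutator identity for the projectively equivariant symbol map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecomte and Ovsienko proved that differential operators on λ-densities on $\mathbb R^n$ have a unique $\mathfrak{sl}_{n+1}$-equivariant symbol map, and computed it. We deduce existence, the formula, and uniqueness among all linear maps from one consequence of the Leibniz rule, evaluated at a point. The proof uses no Casimir operator, locality theorem or invariant theory. We also give a short proof of their second main theorem, on the cohomology of vector fields relative to $\mathfrak{sl}_{n+1}$.

## 1. The theorems

Let $n\ge1$ and $\lambda\in\mathbb K$, where $\mathbb K=\mathbb R$ or $\mathbb C$. Functions are smooth and $\mathbb K$-valued. Put
$$b=(n+1)\lambda,\qquad E=\sum_j x_j\partial_j,\qquad D=\sum_j\partial_j\partial_{\xi_j},$$
where $\partial_j=\partial/\partial x_j$. The projective Lie algebra $\mathfrak g\cong\mathfrak{sl}_{n+1}$ is spanned by the affine vector fields and the fields $x_iE$.

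Let $\mathcal D=\bigcup\mathcal D^k$ be the space of differential operators on $\mathbb R^n$, filtered by order. Let $\mathcal S=\bigoplus\mathcal S^k$ be the space of functions $P(x,\xi)$ polynomial in $\xi$, graded by degree in $\xi$. A vector field $X=\sum X^j\partial_j$ acts on these spaces by
$$\mathcal L_XA=[X+\lambda\operatorname{div}X,\,A],\qquad L_X=X-\sum_{i,j}(\partial_iX^j)\,\xi_j\partial_{\xi_i}.$$
A *symbol map* is a linear map $\mathcal D\to\mathcal S$ that sends each operator to its principal symbol plus terms of lower degree. Such a map is bijective.

We identify the operator $\sum a_\nu(x)\partial^\nu$ with the polynomial $\sum a_\nu(x)\xi^\nu$. Thus an operator lies in $\mathcal S^k$ if it contains only derivatives of order exactly $k$. Write $(a)_m=a(a+1)\cdots(a+m-1)$. For $0\le l\le k$ and $m=k-l$, put
$$C^k_l=\frac{(-1)^m\,(b+l)_m}{m!\,(2l+n+1)_m},\qquad \bar C^k_l=\frac{(b+l)_m}{m!\,(k+l+n)_m}.$$

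**Theorem 1** (Lecomte–Ovsienko). *For all $n\ge 1$ and all $\lambda$:*

**(a)** *The symbol map defined by $\sigma A=\sum_{l=0}^kC^k_l\,D^{k-l}A$ for $A\in\mathcal S^k$ satisfies $\sigma\mathcal L_X=L_X\sigma$ for all $X\in\mathfrak g$.*

**(b)** *Any $\mathfrak g$-equivariant linear map $(\mathcal S^k,L)\to(\mathcal S^l,L)$ is zero if $k\ne l$ and scalar if $k=l$. Hence $\sigma$ is the only equivariant symbol map, and every equivariant linear map $\mathcal D\to\mathcal S^l$ is a multiple of the degree $l$ component $\sigma_l$ of $\sigma$.*

**(c)** *The inverse is $\sigma^{-1}P=\sum_{l=0}^k\bar C^k_l\,D^{k-l}P$ for $P\in\mathcal S^k$.*

No continuity or locality is assumed in (b). The theorem contains Theorems I and I′ and Remark 2.3 of [LO96]. Indeed, on $\mathcal S^k$ the operator $D^m$ is $k!/l!$ times the $m$-fold tensor divergence used there, and
$$\frac{k!}{l!}\,C^k_l=(-1)^m\frac{\binom km\binom{b+k-1}{m}}{\binom{2k+n-m}{m}},\qquad \frac{k!}{l!}\,\bar C^k_l=\frac{\binom km\binom{b+k-1}{m}}{\binom{2k+n-1}{m}}.$$

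The second main result of [LO96] is its Theorem II. As there, cochains $c$ are differentiable, meaning that $(X,P)\mapsto c(X)P$ is a bidifferential operator.

**Theorem 2** (Lecomte–Ovsienko). *For $n\ge2$, the space*
$$H^1\big(\mathrm{Vect}(\mathbb R^n),\mathfrak g;\ \mathrm{Hom}_{\rm diff}(\mathcal S^k,\mathcal S^l)\big)$$
*is one-dimensional if $k-l=2$, or if $k-l=1$ and $l\neq0$. Otherwise it is zero.*

## 2. Earlier proofs, and what is new

The statements are due to Lecomte and Ovsienko. For $n=1$, the formulas in Theorem 1 are also due to Cohen, Manin and Zagier [CMZ]. Only the proofs are new here.

**Theorem 1.** The proof in [LO96] assumes that the map is differential. It uses invariant theory to turn equivariance into a partial differential equation. The shortest proof I know is the published one [LO99, §§3–5]. Its ingredients are:

1. a formula for $\mathcal L_{x_iE}-L_{x_iE}$;
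2. the commutator $[L_{x_iE},D]$, and from it the commutators $[L_{x_iE},D^m]$;
3. the value $2k(k+n)$ of the Casimir operator on $\mathcal S^k$;
4. for the case $k=l$ of (b), a locality theorem and Weyl's invariant theory.

The computations 1–3 are left to the reader there.

The Casimir method of Duval, Lecomte and Ovsienko [DLO], carried out in a projective setting in [BHMP], avoids item 2. It keeps items 1 and 3, and adds a second Casimir operator and a triangular eigenvector problem. More general results use Lie algebra cohomology [L], lifts of connections [B], or category $\mathcal O$ [CG].

Here the single identity (2) below takes the place of all four ingredients. It is about as easy as item 1 alone. At a point it becomes one linear equation. Substituting $\sigma$ into that equation proves existence, and solving its homogeneous version proves uniqueness. Section 3 is the whole proof, with every computation included.

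**Theorem 2.** The proofs in [LO96, §5] and [LO00, §3] first classify the equivariant bilinear operators that vanish on $\mathfrak g$. This takes about $3(k-l)$ unknown coefficients and four coupled recurrences. The cocycle condition is then imposed, and for $k-l=2$ it is verified by a computation that is not printed.

The proof in Section 4 has three unknowns for every $k-l$, and no recurrence. The cocycle condition is imposed on one pair of commuting fields. One example shows that all the required classes are nonzero.

**Borrowed ideas.** Testing equivariance at one point is standard for homogeneous bundles. The principal-symbol part of (2) is a rearrangement of the usual formulas for the projective action on tensor fields, as in [CG, §3.1]. Reduction to vector fields of low degree is used in [BHMP, §5]. The construction of cocycles by transporting $\mathcal L$ through $\sigma$ is from [LO96].

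## 3. Proof of Theorem 1

The identification of operators with polynomials and the operator $D$ are unchanged by affine changes of coordinates, and these have constant Jacobian. So for affine $X$ we have $\mathcal L_X=L_X$ and $[L_X,D]=0$. In particular, $\sigma$ is equivariant for affine fields.

The algebra $\mathfrak g$ is translation invariant, so any point may serve as the origin. Write $P|_0=P(0,\xi)$. The definition of $L_X$ gives
$$(L_{x_i\partial_j}P)|_0=-\xi_j\partial_{\xi_i}(P|_0),\qquad (L_XP)|_0=0\quad\text{if $X$ is homogeneous quadratic.}\tag{1}$$

### The identity

For an operator $A$, put $A_i=[A,x_i]$. As a polynomial, this is $\partial_{\xi_i}A$.

**Lemma.** *For every operator $A\in\mathcal S^k$,*
$$\sum_j\mathcal L_{x_i\partial_j}(x_jA)-\mathcal L_{x_iE}A=(n+k)\,x_iA+(b+k-1)\,A_i.\tag{2}$$

*Proof.* The field $Y_j=x_i\partial_j$ has constant divergence, and $x_iE=\sum_jx_jY_j$ has divergence $(n+1)x_i$. By the Leibniz rule,
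$$[Y_j,x_jA]-[x_jY_j,A]=x_iA+A_j\circ Y_j .$$
So the left side of (2) is $nx_iA+bA_i+\sum_jA_j\circ Y_j$. By Euler's formula,
$$\sum_jA_j\circ x_i\partial_j=x_i\sum_jA_j\partial_j+\sum_j(A_i)_j\partial_j=k\,x_iA+(k-1)A_i.\qquad\square$$

Let $T:\mathcal D^N\to\mathcal S^l$ be any linear map that is equivariant for affine fields. By (1), $T$ is $\mathfrak g$-equivariant if and only if $T(\mathcal L_{x_iE}A)|_0=0$ for all $A$, all $i$ and every choice of origin. Apply $T$ to (2) and use (1) again. For $A\in\mathcal S^k$ with $k\le N$, the condition becomes
$$(n+k)\,u_i+\sum_j\xi_j\,\partial_{\xi_i}u_j+(b+k-1)\,(TA_i)|_0=0,\qquad\text{where } u_j=T(x_jA)|_0 .\tag{3}$$

### (a) Existence

We check (3) for $T=\sigma_l$. If $k\le l$, every term vanishes. Otherwise put $m=k-l$ and $F=(D^{m-1}A)|_0$. Since $[D,x_j]=\partial_{\xi_j}$ commutes with $D$,
$$u_j=m\,C^k_l\,\partial_{\xi_j}F,\qquad (TA_i)|_0=C^{k-1}_l\,\partial_{\xi_i}F .$$
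Thus $\partial_{\xi_i}u_j=\partial_{\xi_j}u_i$, and the sum in (3) equals $l\,u_i$. So (3) follows from
$$m(n+k+l)\,C^k_l+(b+k-1)\,C^{k-1}_l=0,$$
which holds by the definition of $C^k_l$.

### (b) Uniqueness

Let $T:\mathcal S^k\to\mathcal S^l$ be equivariant. Compose it with the principal symbol to get an equivariant map on $\mathcal D^k$ that kills $\mathcal D^{k-1}$. Then the last term of (3) vanishes. With $w=\sum_j\xi_ju_j$, equation (3) reads
$$(n+k-1)\,u_i+\partial_{\xi_i}w=0 .$$
Multiply by $\xi_i$ and sum over $i$. Since $w$ has degree $l+1$, we get $(n+k+l)w=0$. Hence $w=0$, and so all $u_i$ vanish. (If $n=1$, use $w=\xi_1u_1$.)

Thus $T(x_iA)|_0=0$ for all $A\in\mathcal S^k$. Every $P\in\mathcal S^k$ has the form $P|_0+\sum x_iP^{(i)}$ with $P^{(i)}\in\mathcal S^k$. Therefore $(TP)|_0=\tau(P|_0)$ for a linear map $\tau$ from forms of degree $k$ in $\xi$ to forms of degree $l$.

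By (1), $\tau$ commutes with every $\xi_j\partial_{\xi_i}$. Commuting with $\sum\xi_i\partial_{\xi_i}$ forces $\tau=0$ if $k\ne l$. The origin was arbitrary, so $T=0$ in this case.

Suppose $k=l$. Then $\tau$ preserves the line $\mathbb K\xi_1^k$, which is the $k$-eigenspace of $\xi_1\partial_{\xi_1}$. This line generates all forms of degree $k$ under the operators $\xi_j\partial_{\xi_1}$, so $\tau$ is scalar. Hence $T$ is multiplication by a function of $x$. The function is constant because $T$ commutes with each $\partial_j$.

The remaining claims of (b) follow by composing a given equivariant map on $\mathcal D$ with $\sigma^{-1}$.

### (c) The inverse

Since $C^k_k=\bar C^k_k=1$, it suffices to show that $\sum_{j=l}^kC^j_l\bar C^k_j=0$ when $m=k-l\ge1$. Using $(b+l)_{j-l}(b+j)_{k-j}=(b+l)_m$, this sum equals
$$\frac{(b+l)_m\,(2l+n)!}{m!\,(2k+n-1)!}\ \sum_{j=l}^k(-1)^{j-l}\binom m{j-l}\frac{(j+k+n-1)!}{(j+l+n)!}.$$
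The last fraction is a polynomial of degree $m-1$ in $j$, so its $m$-th finite difference is zero. This proves Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

Like the earlier proofs, this one uses the first fundamental theorem of invariant theory [GW, Theorem 5.2.1]: *a $\mathfrak{gl}_n$-invariant polynomial in several vectors and covectors is a polynomial in their pairings.* No other outside result is needed.

Let $n\ge2$ and $p=k-l$. A relative coboundary has the form $X\mapsto[L_X,B]$, where $B$ is $\mathfrak g$-equivariant. It is zero by Theorem 1(b). So we must find the dimension of the space of cochains $c$ satisfying
$$c|_{\mathfrak g}=0,\qquad c([X,Y])=[L_X,c(Y)]-[L_Y,c(X)].\tag{4}$$

### Step 1. Quadratic fields determine $c$

The kernel of $c$ is a Lie subalgebra, and a differentiable cochain that kills all polynomial fields is zero. It therefore suffices to show that the fields of degree at most 2 generate all polynomial fields. The identities
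$$[x_2^2\partial_2,\,x_2^m\partial_1]=m\,x_2^{m+1}\partial_1,\qquad [x_2^m\partial_1,\,x_1\partial_2]+\tfrac m2[x_2^{m-1}\partial_1,\,x_1^2\partial_1]=x_2^m\partial_2$$
show that they generate every $x_2^m\partial_1$ and $x_2^m\partial_2$. By linear changes of coordinates, they generate $\theta(x)^m\partial_v$ for every covector $\theta$ and vector $v$. These span the polynomial fields.

### Step 2. Three unknowns

Let $X$ be homogeneous quadratic. For $Z\in\mathfrak g$, equation (4) gives $[L_Z,c(X)]=c([Z,X])$. Taking $Z=\partial_i$ shows that $c(X)$ has constant coefficients. Taking $Z=E$ shows that it contains only $x$-derivatives of order exactly $p-1$. So $c=0$ if $p\le0$.

Assume $p\geq1$. Then $c(X)$ is determined by its values on products $f(x)g(\xi)$ of forms of degrees $p-1$ and $k$, and these values do not depend on $x$. By linearity it suffices to consider
$$X=\theta(x)^2\partial_v,\qquad f=\eta(x)^{p-1},\qquad g=\xi(y)^k .$$
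Taking $Z$ linear shows that $c(X)(fg)$ is an invariant polynomial in the vectors $v,y$ and the covectors $\xi,\eta,\theta$. It is linear in $v$, so counting degrees shows that it is a combination of
$$\xi(v)\,\xi(y)^{l-1}\eta(y)^{p-1}\theta(y)^2,\qquad \eta(v)\,\xi(y)^{l}\eta(y)^{p-2}\theta(y)^2,\qquad \theta(v)\,\xi(y)^{l}\eta(y)^{p-1}\theta(y).$$
The first is absent if $l=0$, and the second if $p=1$.

For a polynomial $h(x)$, write $h*g=h(\partial_\xi)g$. The conclusion above says that there are constants $\alpha,\beta,\gamma$ with
$$c(X)(fg)=\alpha\sum_j\xi_j\big((fX^j)*g\big)+\big(\beta\,Xf+\gamma\,f\operatorname{div}X\big)*g.\tag{5}$$
Here we take $\alpha=0$ if $l=0$, and $\beta=0$ if $p=1$. By Euler's formula, the condition $c(x_1E)=0$ is
$$l\alpha+(p-1)\beta+(n+1)\gamma=0.\tag{6}$$
For $p=1$, the dimension is therefore at most 1, and it is 0 if $l=0$.

### Step 3. One commuting pair

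Let $p\ge2$. The fields $X=x_1^2\partial_1$ and $Y=x_2^2\partial_2$ commute. By (1) and (4),
$$\big(c(X)L_YP\big)|_0=\big(c(Y)L_XP\big)|_0 .\tag{7}$$
Take $P=x_1^ix_2^j\,g$ with $g=\xi_1^{i+r+1}\xi_2^{j+s+1}$, where $i,j,r,s\geq 0$, $i+j=p-2$ and $r+s=l$. Put $G=(x_1^{i+1}x_2^{j+1})*g$, a nonzero multiple of $\xi_1^r\xi_2^s$. The definition of $L_Y$ and formula (5) give
$$L_YP=-(j+2s+2)\,x_2P,\qquad c(X)(x_2P)=(r\alpha+i\beta+2\gamma)\,G.$$
The same holds with the two coordinates exchanged, so (7) says
$$(j+2s+2)(r\alpha+i\beta+2\gamma)=(i+2r+2)(s\alpha+j\beta+2\gamma).$$

Put $U=l(\alpha-2\gamma)$ and $V=(p-2)(\beta-\gamma)$. For $(i,j)=(p-2,0)$, the choices $(r,s)=(l,0)$ and $(r,s)=(0,l)$ give
$$U+V=0,\qquad (2l+2)V=pU .$$
Hence $U=V=0$.

- If $p\ge3$, then $\beta=\gamma$, and (6) becomes $(2l+p+n)\gamma=0$. So $\alpha=\beta=\gamma=0$, and $c=0$.
- If $p=2$, then $U=0$ and (6) determine $\alpha$ and $\beta$ from $\gamma$. So the dimension is at most 1.

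### Step 4. Nonzero cocycles

Write
$$\sigma\mathcal L_X\sigma^{-1}=L_X+c_1^\lambda(X)+c_2^\lambda(X)+\cdots,$$
where $c_p^\lambda(X)$ lowers the degree in $\xi$ by $p$. By Theorem 1, these cochains are differentiable and vanish on $\mathfrak g$. The left side is a representation of $\mathrm{Vect}(\mathbb R^n)$. Comparing degrees shows that $c_1^\lambda$ satisfies (4), and that $c_2^\lambda$ does too whenever $c_1^\lambda=0$.

Let $k\ge2$, $X=x_2^2\partial_1$ and $P=x_1\xi_2^k$. Since $DP=0$, we have $\sigma^{-1}P=x_1\partial_2^k$. The Leibniz rule gives $\mathcal L_X\sigma^{-1}P=R-W$, where
$$R=x_2^2\xi_2^k-2k\,x_1x_2\,\xi_1\xi_2^{k-1},\qquad W=k(k-1)\,x_1\xi_1\xi_2^{k-2}.$$
Here $DR=-2W$ and $DW=k(k-1)\xi_2^{k-2}\neq0$. Applying $\sigma$ gives
$$c_1^\lambda(X)P=-(2C^k_{k-1}+1)\,W=\frac{(n+1)(2\lambda-1)}{2k+n-1}\,W,$$
$$c_2^\lambda(X)P=-(2C^k_{k-2}+C^{k-1}_{k-2})\,DW=\frac{(b+k-2)(n+k-1-b)}{(2k+n-3)(2k+n-2)}\,DW .$$

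The first formula shows that $c_1^0$ is nonzero on $\mathcal S^k$ for every $k\ge2$. This settles $p=1$.

By Step 2, $c_1^{1/2}$ is zero on $\mathcal S^1$ and is a multiple of $c_1^0$ on each $\mathcal S^k$ with $k\ge2$. The first formula shows that the multiple is zero. So $c_1^{1/2}=0$, and $c_2^{1/2}$ is a cocycle. For $\lambda=1/2$, the coefficient in the second formula is
$$\frac{2k+n-3}{4(2k+n-2)}\ne0 .$$
This settles $p=2$ and proves Theorem 2. $\blacksquare$

## References

- **[B]** M. Bordemann, *Sur l'existence d'une prescription d'ordre naturelle projectivement invariante*, arXiv:math/0208171.
- **[BHMP]** F. Boniver, S. Hansoul, P. Mathonet, N. Poncin, *Equivariant symbol calculus for differential operators acting on forms*, Lett. Math. Phys. 62 (2002); arXiv:math/0206213.
- **[CG]** C. H. Conley, D. Grantcharov, *Quantization and injective submodules of differential operator modules*, arXiv:1412.8071.
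- **[CMZ]** P. B. Cohen, Yu. I. Manin, D. Zagier, *Automorphic pseudodifferential operators*, in *Algebraic Aspects of Integrable Systems*, Birkhäuser, 1997.
- **[DLO]** C. Duval, P. Lecomte, V. Ovsienko, *Conformally equivariant quantization: existence and uniqueness*, Ann. Inst. Fourier 49 (1999); arXiv:math/9902032.
- **[GW]** R. Goodman, N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.
- **[L]** P. B. A. Lecomte, *On the cohomology of $sl(m+1,\mathbb R)$ acting on differential operators and $sl(m+1,\mathbb R)$-equivariant symbol*, Indag. Math. 11 (2000); arXiv:math/9801121.
- **[LO96]** P. B. A. Lecomte, V. Yu. Ovsienko, *Projectively invariant symbol map and cohomology of vector fields Lie algebras intervening in quantization*, arXiv:dg-ga/9611006.
- **[LO99]** P. B. A. Lecomte, V. Yu. Ovsienko, *Projectively equivariant symbol calculus*, Lett. Math. Phys. 49 (1999); arXiv:math/9809061.
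- **[LO00]** P. B. A. Lecomte, V. Yu. Ovsienko, *Cohomology of the vector fields Lie algebra and modules of differential operators on a smooth manifold*, Compositio Math. 124 (2000); arXiv:math/9905058.
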